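# The sharp trade-off between coarse dimension and condition number for non-overlapping spectral Schwarz methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Dryja and Sarkis proved that their non-overlapping spectral additive Schwarz method (NOSAS) has condition number $\kappa=O(1/\eta)$, where $\eta$ is an eigenvalue threshold, taken of order $h/H$. We analyse a two-sided variant with $k$ eigenvectors per subdomain. In two dimensions, for every coefficient and every $\Lambda\ge1$, we prove
$$
\kappa\le\coth^2\frac{c\,k}{\sqrt\Lambda\,\log\big(2+H/(hk)\big)}\qquad\text{for }k\ge Cm(\Lambda).
$$
Here $m(\Lambda)$ counts the oscillations of the coefficient by more than a factor $\Lambda$ along an average cut through a subdomain. For a fixed pattern of channels and inclusions of arbitrary contrast, $O(\log(H/h)\log(1/\epsilon))$ eigenvectors per subdomain therefore give $\kappa\le1+\epsilon$. We prove matching lower bounds for all interface preconditioners of the form "block diagonal plus low rank". We also prove a three-dimensional upper bound and an a priori bound on the coarse dimension of adaptive BDDC.

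## 1. Known results

Write $n=\lceil H/h\rceil$, and let $k$ be the number of coarse unknowns per subdomain.

**NOSAS.** The main theorem of [1] states that keeping all local eigenvalues below $\eta\le1$ gives $\kappa\le2(2+3/\eta)$ with the exact coarse solver, and $\kappa\le4(2+7/\eta)$ with the inexact ones. The choice $\eta\asymp1/n$ gives $\kappa=O(n)$. Later versions [2,3] allow other weights in the eigenproblem, including the block diagonal of the local Schur complement. With this weight one reaches the classical substructuring order $(1+\log n)^2$. (I describe [2] from memory and from the related paper [3]. No proof below depends on it.)

**Other substructuring methods.** For subdomainwise constant coefficients, the bound $C(1+\log n)^2$ with $k=O(1)$ is classical [4,5] and sharp [6]. In two dimensions, constraints on subedges give $C(1+\log(n/k))^2$ [7], which is bounded only when $k\asymp n$. Adaptive BDDC and FETI-DP achieve $\kappa\le C\Theta$ for a prescribed tolerance $\Theta$ [8,9,10], with the coarse dimension determined by the computation. The number of eigenvalues that vanish in the infinite-contrast limit is known [1,11,12]. The remaining gap, however, depends on the shapes of the inclusions and, in [1], polynomially on $n$.

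**Low-rank estimates.** Hauck, Ma and Peterseim [13] prove the Kolmogorov width bound $\exp(-c\Lambda^{-1/2}k^{1/(d-1)})$ for harmonic functions on concentric cubes. They credit Jin with an earlier proof of the exponent. Their result concerns the continuous problem and separated sets, and their $\Lambda$ is the full contrast. For Cauchy matrices, which arise from the Laplacian on a square, ranks of order $\log n\log(1/\epsilon)$ are classical [15].

We treat the discrete problem, with faces that touch and, in two dimensions, unbounded contrast. To my knowledge, Theorems 1 and 2 and Corollary 8 below are new.

## 2. The method and the results

### Setting

Let $\Omega\subset\mathbb R^d$ with $d\in\{2,3\}$. We discretize $\int_\Omega\rho\nabla u\cdot\nabla v$, with zero Dirichlet data, by continuous linear elements. The mesh is shape regular and quasi-uniform, with maximal element diameter $h$. On each element $K$, the coefficient $\rho$ is an arbitrary constant $\rho_K>0$. The stiffness matrix is $A$.

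The subdomains $\Omega_1,\dots,\Omega_N$ are connected Lipschitz polytopes of diameter at most $H$, and are unions of elements. Their *faces* are relatively open segments if $d=2$, and relatively open convex polygons if $d=3$. We assume that the faces, open edges and vertices of the subdomains are pairwise equal or disjoint, and that each subdomain has at most $q$ of them. They partition the set $\Gamma$ of interface nodes into *blocks*. Let $\Gamma_i$ be the set of nodes on $\partial\Omega_i\setminus\partial\Omega$.

For a face $F$ of $\Omega_i$ with inward unit normal $\mathbf n$, put $\delta(y)=\operatorname{dist}(y,\partial F)$. We assume that, for a fixed $\alpha\in(0,1]$, the tent
$$
T_F=\{y+z\mathbf n:\ y\in F,\ 0<z\le\alpha\delta(y)\}
$$
lies in $\Omega_i$. Positive constants $c,C$ depend only on $q$, $\alpha$ and the mesh regularity constants.

### The preconditioner

Let $S_i$ be the Schur complement on $\Gamma_i$ of the Neumann matrix of $\Omega_i$, and let $B_i$ be its block diagonal. The matrix $B_i$ is positive definite, because no block contains all the boundary nodes of $\Omega_i$. Solve
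$$
S_i\xi_j=\lambda_jB_i\xi_j,\qquad \xi_j^TB_i\xi_l=\delta_{jl}. \tag{1}
$$
**Select the $k$ eigenpairs with the largest $|\log\lambda_j|$.** A zero eigenvalue comes first, and all eigenpairs are selected if there are fewer than $k$. Put
$$
\hat S_i=B_i-\sum_{j\text{ selected}}(1-\lambda_j)B_i\xi_j\xi_j^TB_i .
$$
Let $S$ and $\hat S$ be assembled from the $S_i$ and the $\hat S_i$. Let $\mathcal H$ be the discrete harmonic extension from $\Gamma$. Let $R_i$ be the restriction to the interior nodes of $\Omega_i$, and $A_i=R_iAR_i^T$. The additive Schwarz operator is
$$
T^{(k)}=\Big(\mathcal H\hat S^{-1}\mathcal H^T+\sum_iR_i^TA_i^{-1}R_i\Big)A .
$$

As in [1], there is no overlap, and each subdomain solves one eigenproblem that uses only its own Neumann matrix. By the Woodbury formula, applying $\hat S^{-1}$ requires block solves and one global system of order at most $kN$. The harmonic extension costs one additional Dirichlet solve per subdomain in each application. The weight $B_i$ appears in [2,3]. Selecting both ends of a spectrum is familiar from GenEO methods [16].

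### Counting oscillations

For $0<s<1$, define the *cut*
$$
\gamma_s=\psi_s(F),\qquad \psi_s(y)=y+(1-s)\alpha\delta(y)\mathbf n .
$$
If $d=2$, it is a path of two segments joining the endpoints of $F$.

Let $d=2$ and $\Lambda\ge1$. Call an arc of $\gamma_s$ *$\Lambda$-monotone* if it can be oriented so that $\rho(x')\le\Lambda\rho(x)$ whenever $x'$ follows $x$. Points on element boundaries are ignored. This is a one-dimensional form of quasi-monotonicity [17]. Let $m_F(s)$ be the least number of $\Lambda$-monotone arcs into which $\gamma_s$ can be divided, and put
$$
m(\Lambda)=\max_{i,F}\int_0^1m_F(s)\,ds\ \ge1 .
$$
Two examples show how this quantity behaves.

* If the contrast within each subdomain is at most $\Lambda$, then $m(\Lambda)=1$, however rough $\rho$ is.
* If the jumps of $\rho$ inside each subdomain lie on at most $M$ segments, then $m(1)\le2M+1$. This holds for all values of $\rho$, and for all widths and mutual distances of the inclusions.

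### Results

**Theorem 1.** Let $\Lambda\ge1$.

(a) If $d=2$, then for every coefficient $\rho$ and every $k\ge Cm(\Lambda)$,
$$
\kappa(T^{(k)})\le\coth^2\frac{c\,k}{\sqrt\Lambda\,\log(2+n/k)} .
$$

(b) If $d=3$ and the contrast within each subdomain is at most $\Lambda$, with arbitrary jumps between subdomains, then for every $k\ge Cn$,
$$
\kappa(T^{(k)})\le\coth^2\frac{c\,k}{\sqrt\Lambda\,n}.
$$

Recall that $\coth^2t=1+\sinh^{-2}t\le1+t^{-2}$. For $d=2$ and jumps on $M\ge1$ segments per subdomain, we obtain the following bounds, uniformly in the contrast.

| Eigenvectors per subdomain | Bound on $\kappa$ |
|---|---|
| any $k\ge CM$ | $1+Ck^{-2}\log^2(2+n)$ |
| $C(M+\log(2+n))$ | $2$ |
| $C(M+\log(2+n)\log(2/\epsilon))$, for $0<\epsilon\le1$ | $1+\epsilon$ |

For the lower bounds we use the model problem of [1]. The unit square is divided into $N$ equal square subdomains, with $\sqrt N$ even. Each has $n\times n$ square cells, and each cell is split into two right triangles.

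Call a symmetric positive definite interface matrix *$k$-admissible* if it equals $\tilde B+L$ for symmetric matrices $\tilde B,L$ such that $\operatorname{rank}L\le kN$ and $\tilde B$ has no entry coupling a horizontal face to a vertical face. This class contains our $\hat S$ and all three coarse matrices of [1]. The correction $L$ need not be local.

**Theorem 2.** Let $k\ge1$. In (a)–(c), $\tilde S$ is any $k$-admissible matrix, and it may depend on $\rho$.

(a) If $\rho\equiv1$ and $k\le cn$, then
$$
\kappa(\tilde S^{-1}S)\ge\coth^2\frac{C\,k}{\log(2+n/k)} .
$$

(b) For every $\Lambda\ge1$ there is a coefficient with values in $\{1,\Lambda\}$ such that $\kappa(\tilde S^{-1}S)\ge c\Lambda k^{-2}\log^2n$ whenever $k\le c\log n$.

(c) If $n\ge16k+4$, then for every $\Lambda\ge1$ there is a coefficient with values in $\{1,\Lambda\}$ and $m(1)\le Ck$ such that $\kappa(\tilde S^{-1}S)\ge c\Lambda/k^2$.

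(d) If $\rho\equiv1$ and $8k+1<n$, each NOSAS operator of [1] with at most $kN$ eigenvectors has condition number at least $cn/k$.

Part (a) shows that the dependence on $k$ and $n$ in Theorem 1(a) is optimal throughout $C\le k\le cn$, up to the constant in the argument. Part (b) shows that the factor $\sqrt\Lambda$ is needed, and part (c) that a condition $k\gtrsim m$ is needed. Part (d) shows that no sharper analysis of the unmodified method of [1] could give Theorem 1.

Optimality is claimed only for $d=2$ and only within this class, which excludes methods with generous overlap, for example.

## 3. Reduction to an eigenvalue count

**Lemma 3.** Suppose that all unselected eigenvalues of (1), in all subdomains, lie in $[\tanh^2t,\coth^2t]$ for some $t>0$. Then $\hat S$ is positive definite and
$$
\kappa(T^{(k)})\le\coth^2\big(t/\sqrt{q+1}\big).
$$

*Proof.* Put $x=\coth^2t$. By Cauchy–Schwarz, $S_i\le qB_i$. In the basis $(\xi_j)$, the form $\hat S_i$ is diagonal, with entry $\lambda_j$ if $j$ is selected and $1$ otherwise. Hence
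$$
x^{-1}\hat S_i\le S_i\le\min(q,x)\hat S_i ,
$$
and these inequalities survive assembly.

Since $A^{-1}=\mathcal HS^{-1}\mathcal H^T+\sum_iR_i^TA_i^{-1}R_i$, the spectrum of $T^{(k)}$ lies in $[x^{-1},\min(q,x)]$. Considering the cases $x\le q$ and $x>q$ separately gives
$$
\kappa\le x\min(q,x)\le1+(q+1)(x-1)=1+\frac{q+1}{\sinh^2t}.
$$
Finally, $\sinh(t/\sqrt{q+1})\le\sinh(t)/\sqrt{q+1}$ by convexity. ∎

## 4. Two sweeping lemmas

This section reduces the eigenvalue count to Poincaré inequalities on individual cuts. The exceptional subspaces of different cuts may be unrelated. This is why the shapes of the inclusions do not enter the final bound.

Fix a subdomain $\Omega_i$. Write $a=\sum_Ka_K$ for its bilinear form, and $a(u)=a(u,u)$. Let $V$ be its finite element space, with zero values on $\partial\Omega$. Let $X\subset V$ be the subspace of discrete harmonic functions, which we identify with $\mathbb R^{\Gamma_i}$.

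Let $|u|_K$ be the Euclidean norm of the nodal values of $u$ on $K$, and let $w_K$ be the spectral norm of the element matrix. Thus $a_K(u)\le w_K|u|_K^2$.

Fix an interface face $F$. Let $P=P_F:X\to X$ keep the boundary values on $F$ and set the others to zero. Let $\theta:\overline\Omega_i\to[0,1]$ be any function equal to $1$ at the nodes of $F$ and to $0$ at the other nodes of $\Gamma_i$. Put
$$
J_K=[\inf\nolimits_K\theta,\ \sup\nolimits_K\theta],\qquad \ell_K=|J_K|,\qquad \mathcal C_s=\{K:s\in J_K\}.
$$
We disregard the finitely many $s$ that are endpoints of some $J_K$. Define quadratic forms on $V$ by
$$
e_s(u)=\sum_{K\in\mathcal C_s}\frac{a_K(u)}{\ell_K},\qquad
b_s(u)=\sum_{K\in\mathcal C_s}\ell_Kw_K|u|_K^2 .
$$
They are piecewise constant in $s$, and $\int_0^1e_s\,ds\le a$.

For $\tau>0$, choose subspaces $Z_s\subset V$, piecewise constant in $s$, of least possible codimension $\nu_s$ such that
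$$
\tau^2b_s\le e_s\quad\text{on }Z_s. \tag{2}
$$
Set $\nu=\nu_F(\tau)=\int_0^1\nu_s\,ds$.

We use the following standard fact. If $p$ is the largest dimension of a subspace on which a quadratic form is positive definite, then the form is nonpositive on a subspace of codimension $p$.

The first lemma is needed for small $\tau$. Its proof uses a matrix-valued cut-off function.

**Lemma 4.** On a subspace of $X$ of codimension at most $2\nu$,
$$
a(Pu)\le8(1+\tau^{-2})\,a(u).
$$

*Proof.* Put $\Theta=8(1+\tau^{-2})$. Suppose that $a(Pu)-\Theta a(u)$ is positive definite on a subspace $W\subset X$ of dimension $p>2\nu$. Give $W$ the inner product $a(Pu,Pv)$, and choose an orthonormal basis $u_1,\dots,u_p$. Then $\sum_ja(u_j)<p/\Theta$.

For a positive semidefinite form $g$ on $W$ and a self-adjoint operator $0\le E\le I$ on $W$,
$$
\sum_jg(Eu_j)\le\sum_jg(u_j). \tag{3}
$$
Indeed, both sides are independent of the orthonormal basis, and the inequality is clear in an eigenbasis of $E$.

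Let $\Pi_s$ be the orthogonal projection of $W$ onto $W\cap Z_s$, and put $\Phi(s)=\int_0^s\Pi_{s'}\,ds'$. Then $0\le\Phi(s)\le I$ and $\operatorname{tr}\Phi(1)\ge p-\nu>p/2$. Define $v_j\in V$ by its nodal values
$$
v_j(x)=\big(\Phi(\theta(x))u_j\big)(x).
$$
On $\Gamma_i$, the function $v_j$ agrees with $P\Phi(1)u_j$. Harmonic functions minimize energy, so
$$
\sum_ja(v_j)\ge\sum_ja(P\Phi(1)u_j)=\operatorname{tr}\big(\Phi(1)^2\big)\ge\frac{(\operatorname{tr}\Phi(1))^2}{p}>\frac p4. \tag{4}
$$

Let $s_K=\min J_K$. At each node $x$ of $K$,
$$
v_j(x)=(\Phi(s_K)u_j)(x)+\int_{s_K}^{\theta(x)}(\Pi_su_j)(x)\,ds .
$$
By Cauchy–Schwarz,
$$
a_K(v_j)\le2a_K(\Phi(s_K)u_j)+2w_K\ell_K\int_{J_K}|\Pi_su_j|_K^2\,ds .
$$
Sum over $K$ and $j$, apply (2) to $\Pi_su_j\in Z_s$, and then apply (3):
$$
\begin{aligned}
\sum_ja(v_j)&\le2\sum_K\sum_ja_K(\Phi(s_K)u_j)+2\tau^{-2}\int_0^1\sum_je_s(\Pi_su_j)\,ds\\
&\le2(1+\tau^{-2})\sum_ja(u_j)<\frac p4 .
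\end{aligned}
$$
This contradicts (4). ∎

The second lemma is needed for large $\tau$. It is a discrete form of the determinant argument of Li and Wang [14], which is also used in [13].

**Lemma 5.** On a subspace of $X$ of codimension at most $4\nu$,
$$
|a(Pu,u-Pu)|\le2e^{-\tau/8}\,a(Pu)^{1/2}a(u-Pu)^{1/2}.
$$

*Proof.* Let $\phi_K(s)$ equal $0$ for $s<\min J_K$, equal $1$ for $s\ge\max J_K$, and interpolate linearly in between. Put $D_s=\sum_K\phi_K(s)a_K$. This family of forms is nondecreasing and piecewise affine in $s$. It satisfies $D_1=a$, and $D_s'=e_s$ except at finitely many points.

Let $v\in PX$, and let $\chi$ be the nodal indicator of $\{\theta<s\}$. The nodal product $\chi v$ vanishes on $\partial\Omega_i$, so $a(v,\chi v)=0$. If $K\notin\mathcal C_s$, then $\chi=\phi_K(s)$ at all nodes of $K$. Therefore
$$
D_s(v)=\sum_{K\in\mathcal C_s}a_K\big(v,(\phi_K(s)-\chi)v\big)
\le\sum_{K\in\mathcal C_s}a_K(v)^{1/2}w_K^{1/2}|v|_K
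\le\sqrt{e_s(v)b_s(v)} .
$$
By (2), it follows that
$$
D_s'(v)\ge\tau D_s(v)\qquad\text{for }v\in PX\cap Z_s. \tag{5}
$$

Suppose that $D_{1/2}-e^{-\tau/4}a$ is positive definite on a subspace $W\subset PX$ of dimension $p$. For $s\ge1/2$, regard $D_s$ as a positive definite matrix on $W$. Take a $D_s$-orthonormal basis of $W$ that begins with a basis of $W\cap Z_s$. Computing the trace in this basis and using (5) gives
$$
(\log\det D_s)'=\operatorname{tr}(D_s^{-1}D_s')\ge\tau(p-\nu_s).
$$
Any jumps of $\log\det D_s$ are upward. Hence
$$
\frac{p\tau}4\ge\log\frac{\det D_1}{\det D_{1/2}}\ge\tau\Big(\frac p2-\int_{1/2}^1\nu_s\,ds\Big),
$$
so $p\le4\int_{1/2}^1\nu_s\,ds$. Thus $D_{1/2}\le e^{-\tau/4}a$ on a subspace of $PX$ of at most this codimension.

Apply the same argument to $(I-P)X$ and $1-\theta$. It gives weights $\tilde\phi_K$ and forms $\tilde D_s$ such that $\tilde D_{1/2}\le e^{-\tau/4}a$ on a subspace of $(I-P)X$ of codimension at most $4\int_0^{1/2}\nu_s\,ds$.

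Since $\phi_K(\tfrac12)+\tilde\phi_K(\tfrac12)\ge1$ for every $K$, Cauchy–Schwarz gives, for all $v,v'$,
$$
|a(v,v')|\le\sqrt{D_{1/2}(v)\,a(v')}+\sqrt{a(v)\,\tilde D_{1/2}(v')} .
$$
The lemma follows by requiring $v=Pu$ and $v'=u-Pu$ to lie in the two subspaces just found. ∎

**Proposition 6.** Let $n_0$ be the number of nodes of $\Gamma_i$ that lie in no open face. There is a constant $c_0=c_0(q)>0$ such that, for all $\tau>0$, at most
$$
2n_0+12\sum_F\nu_F(\tau)
$$
eigenvalues of (1) lie outside $[\tanh^2(c_0\tau),\coth^2(c_0\tau)]$.

*Proof.* Intersect the subspaces of Lemmas 4 and 5 over all interface faces of $\Omega_i$, and require $u$ to vanish at the $n_0$ remaining nodes. The resulting subspace $Y$ has codimension at most $n_0+6\sum_F\nu_F(\tau)$.

For $u\in Y$ we have $u=\sum_FP_Fu$, and the form of $B_i$ is $B(u)=\sum_Fa(P_Fu)$. Both $a(u)$ and $a(u-P_Fu)$ are at most $qB(u)$. Moreover,
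$$
a(u)-B(u)=\sum_Fa(P_Fu,u-P_Fu).
$$
The two lemmas therefore give, for $0\ne u\in Y$,
$$
\frac{\tau^2}{8q(1+\tau^2)}\le\frac{a(u)}{B(u)}\le q,\qquad
\Big|\frac{a(u)}{B(u)}-1\Big|\le2qe^{-\tau/8}. \tag{6}
$$

Put $\tau_0=16\log(2q)$ and $c_0=(8q(1+\tau_0^2))^{-1/2}\le1/32$.

If $\tau\le\tau_0$, then
$$
\tanh^2(c_0\tau)\le\frac{\tau^2}{8q(1+\tau^2)}\le\frac1q,
$$
and we use the first part of (6).

If $\tau\ge\tau_0$, then $2qe^{-\tau/8}\le e^{-\tau/16}\le e^{-2c_0\tau}$. We use the second part of (6), together with $\tanh^2t\le1-e^{-2t}$ and $\coth^2t\ge1+e^{-2t}$.

In both cases the Rayleigh quotient on $Y$ lies in the stated interval. By the min–max principle, at most $\operatorname{codim}Y$ eigenvalues lie on each side of it. ∎

## 5. Counting on the cuts

Take $\theta(y+z\mathbf n)=1-z/(\alpha\delta(y))$ on $T_F\cup F$, and $\theta=0$ elsewhere in $\overline\Omega_i$. Away from $\partial F$, this function is locally Lipschitz, with $|\nabla\theta|\le C/\operatorname{dist}(\cdot,\partial F)$. Writing $r_K=\operatorname{dist}(K,\partial F)$, we get
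$$
\ell_K\le\frac{Ch}{h+r_K}. \tag{7}
$$

The level set $\{\theta=s\}$ is the cut $\gamma_s$. Hence $\mathcal C_s$ consists of the elements that meet $\gamma_s$, and possibly some elements that touch $\partial F$. We also use the standard equivalences
$$
w_K\asymp\rho_Kh^{d-2},\qquad a_K(u)\asymp\rho_Kh^{d-2}(\operatorname{osc}_Ku)^2 .
$$

**Lemma 7.** Put $\sigma=\sqrt\Lambda\,\tau$.

(a) If $d=2$, then
$$
\nu_F(\tau)\le Cm(\Lambda)+C\sum_{j=1}^{n}\min(1,\sigma/j)\le Cm(\Lambda)+C\sigma\log(1+n/\sigma).
$$

(b) Under the coefficient assumption of Theorem 1(b), $\nu_F(\tau)\le Cn(1+\sigma)$.

*Proof of (a).* Discard the finitely many $s$ for which $\gamma_s$ contains a mesh node or touches an element without entering it. List the elements crossed by $\gamma_s$ in order. Each occurs at most twice, and consecutive ones share a vertex.

Split the list into at most $m_F(s)$ runs, each ordered so that $\rho_{K'}\le\Lambda\rho_K$ whenever $K'$ follows $K$. The remaining $O(1)$ elements of $\mathcal C_s$ form runs of length one.

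Let $\ell_*=c_1/\sigma$, with $c_1$ fixed below, and give each element the weight $\min(1,\ell_K/\ell_*)$. Divide each run greedily into consecutive pieces of weight at most $1$. Two successive pieces of a run have total weight greater than $1$. So the total number of pieces is at most
$$
m_F(s)+C+4\sum_{K\in\mathcal C_s}\min(1,\ell_K/\ell_*). \tag{8}
$$

Require $u$ to vanish on the first element of every piece. This imposes at most three conditions per piece. A piece with one element then contributes nothing to $b_s(u)$.

Any other piece $K_1,\dots,K_p$ satisfies $\sum_j\ell_{K_j}\le\ell_*$, and $\max_{K_l}|u|\le\sum_{j\le l}\operatorname{osc}_{K_j}u$. By Cauchy–Schwarz and the ordering,
$$
\rho_{K_l}\max_{K_l}|u|^2\le\Lambda\ell_*\sum_{j=1}^p\frac{\rho_{K_j}(\operatorname{osc}_{K_j}u)^2}{\ell_{K_j}} .
$$
Multiply by $\ell_{K_l}$, and sum over $l$ and over the pieces. This gives
$$
b_s(u)\le C\Lambda\ell_*^2\,e_s(u)=Cc_1^2\tau^{-2}e_s(u),
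$$
which implies (2) for a small constant $c_1$. So $\nu_s$ is at most three times (8).

Integrating in $s$ gives
$$
\nu_F(\tau)\le Cm(\Lambda)+C\sum_K\ell_K\min(1,\sigma\ell_K).
$$
At most $Cj$ elements satisfy $(j-1)h\le r_K\le jh$, and always $r_K\le nh$. The first bound now follows from (7). The second follows from $\min(1,\sigma/j)\le2\sigma/(j+\sigma)$.

*Proof of (b).* Fix $s$ and a number $R\ge10$. Write $\psi=\psi_s$ and $g=u\circ\psi$. Then
$$
|y-y'|\le|\psi(y)-\psi(y')|\le\sqrt2\,|y-y'|,\qquad
\delta(y)\le\operatorname{dist}(\psi(y),\partial F)\le\sqrt2\,\delta(y).
$$
Let $G_K$ be the length of $\nabla u$ on $K$, and put $E=\sum_{K\in\mathcal C_s}h^2(h+r_K)G_K^2$. By (7), and because $\psi^{-1}(K)$ has area at most $Ch^2$,
$$
e_s(u)\ge c\rho_{\min}E,\qquad\int_F\delta|\nabla g|^2\le CE. \tag{9}
$$
Here $\rho_{\min}$ and $\rho_{\max}$ refer to $\Omega_i$. We impose two sets of conditions on $u$.

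First, require $u=0$ on all $K\in\mathcal C_s$ with $r_K<4Rh$. These elements meet the closure of $\psi(\{\delta\le5Rh\})$, and the strip $\{\delta\le5Rh\}$ is covered by $CnR$ discs of radius $h$. So this imposes at most $CnR$ conditions.

Second, tile $F$ by the maximal dyadic squares $Q\subset F$ with $R\operatorname{diam}Q\le\operatorname{dist}(Q,\partial F)$. On each of them,
$$
R\operatorname{diam}Q\le\delta\le3R\operatorname{diam}Q .
$$
Require $\int_Qg=0$ for every such $Q$ that meets $\{\delta\ge Rh\}$. The number of these squares is at most
$$
CR^2\int_{\{\delta\ge Rh/3\}}\delta^{-2}\le CnR .
$$
The Poincaré inequality on these squares, together with (9), gives
$$
\int_{\{\delta\ge Rh\}}g^2/\delta\le CR^{-2}E. \tag{10}
$$

Now let $K\in\mathcal C_s$ with $r_K\ge4Rh$. Choose $y_K$ with $\psi(y_K)\in K$, and let $\Delta_K$ be the disc of radius $h$ about $y_K$. These discs have bounded overlap and lie in $\{\delta\ge Rh\}$, and $\delta\asymp r_K$ on $\Delta_K$.

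For a node $x$ of $K$ and $y\in\Delta_K$, we have $|u(x)-g(y)|\le Ch\max_{K'}G_{K'}$. Here $K'$ ranges over the $O(1)$ elements meeting $\psi(\Delta_K)$. These belong to $\mathcal C_s$ and satisfy $r_{K'}\asymp r_K$. Hence
$$
\frac{h^2}{r_K}|u|_K^2\le C\int_{\Delta_K}\frac{g^2}\delta+CR^{-2}\sum_{K'}h^2r_{K'}G_{K'}^2 .
$$
Summing over $K$ and using (7), (9) and (10), we obtain
$$
b_s(u)\le C\rho_{\max}R^{-2}E\le C\Lambda R^{-2}e_s(u).
$$
The choice $R=C(1+\sigma)$ gives (2), with $\nu_s\le Cn(1+\sigma)$. ∎

**Proof of Theorem 1.** Let $d=2$, so that $n_0\le q$. Put $l=\log(2+n/k)$ and $\sigma=\epsilon k/l$, with $0<\epsilon<1$. Then $1+n/\sigma\le(1+n/k)(1+l)/\epsilon$, and so
$$
\sigma\log(1+n/\sigma)\le\epsilon k\Big(2+\frac{\log(1/\epsilon)}{\log2}\Big).
$$
Take $\epsilon$ to be a small constant, and let $k\ge Cm(\Lambda)$. By Lemma 7(a), the count in Proposition 6 with $\tau=\sigma/\sqrt\Lambda$ is at most $k$.

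The interval in Proposition 6 is symmetric in $\log\lambda$, so every eigenvalue outside it is selected. Lemma 3 with $t=c_0\tau$ proves (a).

If $d=3$, then $n_0\le Cn$. The same argument with $\sigma=\epsilon k/n$ and Lemma 7(b) proves (b). ∎

### An application to adaptive BDDC

Let $d=2$, and let $F$ be a face shared by $\Omega_i$ and $\Omega_j$, with local forms $a_i,a_j$. For nodal data $x$ on $F$, define
$$
\underline E(x)=\min\{a_i(u)+a_j(v)\},\qquad
\overline E(x)=\min\{a_i(P_Fu)+a_j(P_Fv)\}.
$$
Both minima are over discrete harmonic $u,v$ with $u|_F+v|_F=x$. These are the parallel sums used by adaptive BDDC with deluxe scaling [9,10]. At tolerance $\Theta$, that method adds one constraint for each eigenvalue of $\underline E$ relative to $\overline E$ below $1/\Theta$.

**Corollary 8.** For $\Theta\ge16$ and every $\Lambda\ge1$, the number of such eigenvalues is at most
$$
C\big(m(\Lambda)+\sqrt{\Lambda/\Theta}\,\log(2+n)\big).
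$$

*Proof.* Take $\tau=4/\sqrt\Theta$, so that $8(1+\tau^{-2})\le\Theta$. Choose minimizers $u,v$ for $\underline E(x)$ that depend linearly on $x$. If both lie in the respective subspaces of Lemma 4, then $\overline E(x)\le\Theta\underline E(x)$. By the first bound of Lemma 7(a), this holds on a subspace whose codimension is at most the stated number. Apply the min–max principle. ∎

## 6. Proof of Theorem 2

Put $r=8k+1$. Group the subdomains into $N/4$ disjoint $2\times2$ patches. In each subdomain, use grid coordinates $(x,y)\in[0,n]^2$ measured from the centre of its patch.

All coefficients below are constant on cells and are the same in every subdomain in these coordinates. The energy of a cell is $\rho/2$ times the sum of the squared differences along its four sides.

For $f\in\mathbb R^{n-1}$, let $Q_\pm(f)$ be the energy in one subdomain of the discrete harmonic function with values $f(x)$ at $(x,0)$, values $\pm f(y)$ at $(0,y)$, and zero at all other boundary nodes.

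**Lemma 9.** If $Q_-\ge\kappa_0Q_+$ on a subspace $\mathcal F$ of dimension $r$, then $\kappa(\tilde S^{-1}S)\ge\kappa_0$ for every $k$-admissible $\tilde S=\tilde B+L$.

*Proof.* In each patch, choose some $f\in\mathcal F$ and place it on the four faces issuing from the centre. Put zero at all other interface nodes. These vectors form a space $\mathcal U$ of dimension $rN/4>2kN$.

Let $J$ change the sign on vertical faces. There is a nonzero $u\in\mathcal U$ with $Lu=LJu=0$. By the assumption on $\tilde B$, we have $(Ju)^T\tilde S(Ju)=u^T\tilde Su$. On the other hand, $(Ju)^TS(Ju)\ge\kappa_0u^TSu$. So two Rayleigh quotients differ by a factor of at least $\kappa_0$. ∎

### Parts (b) and (c)

Let $n'=\lfloor n/2\rfloor$ and $1\le M<n'$. Set $\rho=\Lambda$ on the channels
$$
2j<\max(x,y)<2j+1,\qquad j=1,\dots,M,
$$
and $\rho=1$ elsewhere. For a sequence $g$ supported in $\{1,\dots,M\}$, put $f(x)=g(\lfloor x/2\rfloor)$. Then
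$$
Q_+(f)\le C\sum_{j\ge0}(j+1)\big(g(j+1)-g(j)\big)^2,\qquad
Q_-(f)\ge\frac\Lambda2\sum_{j\ge1}\frac{g(j)^2}j. \tag{11}
$$

For the first inequality, use the extension $g(\lfloor\max(x,y)/2\rfloor)$, which is constant on each channel.

For the second, consider the grid path $\max(x,y)=2j$, for $j\le M$. It has $4j$ edges, each of weight at least $\Lambda/2$ in the energy, and its end values differ by $2g(j)$. These paths are disjoint, so Cauchy–Schwarz on each gives the claim.

For (c), take $M=r$, which is allowed when $n\ge16k+4$. By (11), $Q_-\ge c\Lambda r^{-2}Q_+$ for all such $g$. The jumps in each subdomain lie on $4r$ segments, so $m(1)\le8r+1$. Lemma 9 proves (c).

For (b), take $M=n'-1$ and $w=\lfloor(\log_2n')/(2r)\rfloor$. If $k\le c\log n$, then $w\ge1$ and $w\asymp(\log n)/k$. For $i=1,\dots,r$, define
$$
g_i(j)=\Big(1-\frac{|\log_2j-(2i-1)w|}{w}\Big)_+\quad(j\ge1),\qquad g_i(0)=0 .
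$$
These sequences have disjoint supports, and so do their difference sequences. Comparison with $\sum1/j$ gives
$$
\sum_j(j+1)\big(g_i(j+1)-g_i(j)\big)^2\le\frac Cw,\qquad\sum_j\frac{g_i(j)^2}j\ge cw .
$$
So $Q_-\ge c\Lambda w^2Q_+$ on their span, and Lemma 9 proves (b).

### Fourier representation for $\rho\equiv1$

For $1\le j<n$, let
$$
\varphi_j(x)=\sqrt{2/n}\,\sin(j\pi x/n),\qquad\mu_j=4\sin^2(j\pi/2n),
$$
and write $f=\sum_j\hat f_j\varphi_j$. The interior matrix has eigenvectors $\varphi_j\otimes\varphi_{j'}$ with eigenvalues $\mu_j+\mu_{j'}$. The two faces are not coupled directly in the stiffness matrix. Hence
$$
Q_\pm=2(Q_0\mp G),\qquad
G(f)=\sum_{j,j'}\frac{\varphi_j(1)\varphi_{j'}(1)\hat f_j\hat f_{j'}}{\mu_j+\mu_{j'}},
$$
where $Q_0(f)$ is the energy for data $f$ on one face and zero elsewhere.

We have $0\le G\le Q_0$, because the Cauchy matrix is positive semidefinite and $Q_+\ge0$. The extension $\sum_j\hat f_j\varphi_j(x)(1-y/\lceil n/j\rceil)_+$ shows that
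$$
Q_0(f)\le C\sum_j\frac jn\hat f_j^2. \tag{12}
$$

### Part (d)

Take $\mathcal F=\operatorname{span}(\varphi_1,\dots,\varphi_r)$, and construct $\mathcal U$ as in Lemma 9. By (12), $u^TSu\le C(k/n)|u|^2$ on $\mathcal U$.

The coarse matrix of [1] is $\tilde S=\tilde B+L$, where $\tilde B$ is $A_{\Gamma\Gamma}$, its block diagonal or its diagonal, and $\operatorname{rank}L\le kN$. In each case $u^T\tilde Bu\ge2|u|^2$ on $\mathcal U$. Choosing a nonzero $u\in\mathcal U$ with $Lu=0$ gives $\lambda_{\min}(\tilde S^{-1}S)\le Ck/n$.

Let $T_A$ be the Schwarz operator of [1]. The $\Gamma\Gamma$ blocks of $T_AA^{-1}$ and $A^{-1}$ are $\tilde S^{-1}$ and $S^{-1}$, respectively. Hence $\lambda_{\min}(T_A)\le Ck/n$. Also $\lambda_{\max}(T_A)\ge1$, since $T_A$ dominates each local projection. This proves (d).

### Part (a)

Assume $n\ge1024r$, and put $\varepsilon=\min\{1,\log(n/r)/(8r)\}$. For $0\le i<2r$, let
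$$
z_i=\frac2\varepsilon e^{2i\varepsilon},\qquad I_i=\mathbb Z\cap[z_i,e^\varepsilon z_i].
$$
These sets are disjoint, and $|I_i|\ge\varepsilon z_i/2$. They lie in $[1,n/2]$, because $(2/\varepsilon)e^{4r\varepsilon}\le16r\sqrt{n/r}\le n/2$.

Define $f_i$ to have Fourier coefficients $\sqrt{2\mu_j}/(\varphi_j(1)|I_i|)$ for $j\in I_i$, and zero otherwise. For $j\le n/2$ we have $\varphi_j(1)^2\ge\mu_j/n$. By (12), the Gram matrix $\mathbf Q$ of $Q_0$ in the basis $(f_i)$ therefore satisfies
$$
\mathbf Q\le(C/\varepsilon)I. \tag{13}
$$

Let $X_i,Y_i$, for $0\le i<2r$, be independent random variables, with $X_i$ and $Y_i$ uniform on $\{\mu_j:j\in I_i\}$. The Gram matrix of $G$ is
$$
\mathbf G_{il}=\mathbb E\,\frac{2\sqrt{X_iY_l}}{X_i+Y_l}.
$$
Each term in the expansion of the corresponding random determinant is a product of independent factors. Cauchy's determinant formula thus gives
$$
\det\mathbf G=\mathbb E\left[\prod_i\frac{2\sqrt{X_iY_i}}{X_i+Y_i}\ \prod_{i<l}\frac{(X_l-X_i)(Y_l-Y_i)}{(X_i+Y_l)(X_l+Y_i)}\right].
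$$

For real $j\in[1,n/2]$ we have $1\le d\log\mu_j/d\log j\le2$. So each factor in the first product is at least $1/\cosh\varepsilon\ge1/2$.

For $i<l$, each of the ratios $X_i/X_l$, $Y_i/Y_l$, $X_i/Y_l$ and $Y_i/X_l$ is at most $e^{-(l-i)\varepsilon}$. So the corresponding factor in the second product is at least $\tanh^2((l-i)\varepsilon/2)$. Since
$$
\sum_{p\ge1}\log\coth(p\varepsilon/2)\le\frac1\varepsilon\int_0^\infty\log\coth(t/2)\,dt\le\frac C\varepsilon,
$$
we obtain $\det\mathbf G\ge e^{-Cr/\varepsilon}$.

The eigenvalues $\beta_1\ge\dots\ge\beta_{2r}$ of $\mathbf Q^{-1}\mathbf G$ lie in $[0,1]$. By (13), their product is at least $e^{-Cr/\varepsilon}$. It is also at most $\beta_r^{\,r}$. Hence
$$
\beta_r\ge e^{-C/\varepsilon}\ge\operatorname{sech}(2C'/\varepsilon)
$$
for a constant $C'$. On the span of the first $r$ eigenvectors,
$$
\frac{Q_-}{Q_+}\ge\frac{1+\operatorname{sech}(2C'/\varepsilon)}{1-\operatorname{sech}(2C'/\varepsilon)}=\coth^2(C'/\varepsilon).
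$$

Put $t=k/\log(2+n/k)$. Then $1/\varepsilon\le C(1+t)$. For any fixed $t_0>0$, Lemma 9 therefore proves (a) when $t\ge t_0$.

If $t<t_0$ and $t_0$ is small enough, then $k\le c\log n$, and part (b) applies with $\Lambda=1$. Decreasing $t_0$ if necessary, we get
$$
\kappa(\tilde S^{-1}S)\ge\frac c{t^2}\ge1+\frac c{2t^2}\ge\coth^2(Ct).
$$
This completes the proof of Theorem 2. ∎
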